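\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\wiq}{\widetilde{q}}
\newcommand{\wir}{\widetilde{r}}
\newcommand{\bq}{{\bf q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{titlepage}
{\LARGE
\begin{center}
Exact errors and shortest local factorizations for the integrable
discretization of the nonlinear Schr\"odinger equation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\vspace{2.5cm}

{\small {\bf Abstract.} Suris factorized non-local Ablowitz--Ladik schemes
into local maps. In the defocusing case we compute exactly the worst-case
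distance between an arbitrary product of these maps and the Ablowitz--Ladik
flow. In the hyperbolic metric it is the oscillation of one elementary function
on the unit circle, for all steps, all times and all lattice sizes $N\ge3$. We
then find the length of the shortest product which reproduces the flow at time
$t$ with an error $\delta$. If $\log\log t\ll\log(1/\delta)\ll t$, the number of
steps which is necessary and sufficient equals
\[
\frac{2t}{\pi}+\frac{1+o(1)}{\pi^2}\,\log\frac1\delta\;
\log\frac{t}{\log(1/\delta)} .
\]
The original local schemes need a number of steps of order $t^2/\delta$.}
\end{titlepage}

\section{Introduction}

The integrable time discretizations which Ablowitz and Ladik \cite{AL2} found
for their lattice \cite{AL1} are non-local. In \cite{S} Suris overcame this
defect by splitting such schemes into local factors. Two questions remain after
that work. How far is a given product of local factors from the flow? And how
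many factors are needed to reach a given time with a given accuracy? In this
note we answer both questions for the defocusing equation.

The lattice in question is
\begin{equation}\label{AL}
\dot q_k=i\,(1-|q_k|^2)(q_{k+1}+q_{k-1}),\qquad |q_k|<1,\quad k\in\Z .
\end{equation}
After multiplication of $q_k$ by $e^{-2it}$ it becomes a space discretization of
$-iq_t=q_{xx}-2|q|^2q$. We treat this trivial factor exactly, and impose no
decay on the sequence $\bq=(q_k)$. In particular, periodic lattices are
included. The flow of (\ref{AL}) is denoted by $\cF_t$, the open unit disc by
$\D$, and the unit circle by $\T$. A bar stands for complex conjugation.

The system (\ref{AL}) is the reduction $r_k=\bar q_k$ of a system for two
fields, and the results of \cite{S} which we need refer to the latter.

\medskip
{\bf Proposition 0} \cite{S}. {\it The commuting maps
\begin{equation}\label{T+}
\cT_+(h):\quad \wiq_k-q_k=hq_{k+1}(1-q_k\wir_k),\quad
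\wir_k-r_k=-h\wir_{k-1}(1-q_k\wir_k),
\end{equation}
\begin{equation}\label{T-}
\cT_-(h):\quad \wiq_k-q_k=h\wiq_{k-1}(1-\wiq_kr_k),\quad
\wir_k-r_k=-hr_{k+1}(1-\wiq_kr_k)
\end{equation}
are Poisson for the bracket $\{q_k,r_j\}=(1-q_kr_k)\delta_{kj}$ and preserve the
integrals of the Ablowitz--Ladik hierarchy. The products $\cT_-(h)\circ\cT_+(h)$
and $\cT_-^{-1}(-h)\circ\cT_+^{-1}(-h)$ are two of the non-local schemes of}
\cite{AL2}. {\it For imaginary $h$ they admit the reduction $r_k=\bar q_k$.}
\medskip

The algebraic side of the subject was developed further in \cite{Sbook}.
Tsuchida \cite{Ts} gave local equations of motion for the general
Ablowitz--Ladik scheme, and Zullo \cite{Z} obtained discretizations from
B\"acklund transformations. The closest quantitative result known to us is due to
Bessonov and Gubkin \cite{BG}. They approximate $\cF_t$ by an inverse scattering
algorithm, which is not a product of integrable maps. Their error bounds
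depend on a positive lower bound for $\prod_k(1-|q_k|^2)$, and so exclude periodic and other
non-decaying data. Linear growth of the error is known for symplectic
methods applied to integrable systems \cite[Ch.~X]{HLW}, but for small steps,
on limited time intervals and under non-resonance conditions.

We consider all products of the maps
\[
\cS_h=\cT_-(-\bar h)\circ\cT_+(h),\qquad h\in\D,
\]
and of their inverses. We call $\cS_a\circ\cS_b^{-1}$ a {\it step}. A product of
$m$ steps is encoded by a rational function of degree at most $m$:
\begin{equation}\label{R}
\cS_R=\prod_{j=1}^m\cS_{a_j}\circ\cS_{b_j}^{-1},\qquad
R(z)=\prod_{j=1}^m\frac{1+a_jz}{1+b_jz},\qquad a_j,b_j\in\D .
\end{equation}
Our first main result (Proposition 4) is the identity
\begin{equation}\label{main1}
\sup_{\bq\in\D^\Z}\ \sup_{k\in\Z}\ d\big((\cS_R\bq)_k,(\cF_t\bq)_k\big)
=\log\frac{\max_{\T}|R(z)e^{-itz}|}{\min_{\T}|R(z)e^{-itz}|},
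\end{equation}
where $d$ is the Klein metric of $\D$. Nothing in it is assumed to be small. The
second one (Proposition 7) gives two terms of the asymptotics of the least $m$
for which (\ref{main1}) can be made $\le\delta$. In particular, the flow
itself factorizes, up to an exponentially small error, into $\kappa t$ local
steps for every $\kappa>2/\pi$, and this fails for every $\kappa<2/\pi$.

The leading term has a linear counterpart: Jawecki and Singh \cite{JS} showed
that $e^{i\omega x}$ has a non-trivial unitary rational approximation of degree
$n$ on $[-1,1]$ exactly when $\omega<(n+1)\pi$. The second term has the form
familiar from the Landau--Widom theorem \cite{LW}. Neither result is used below.

\section{Local maps under the reduction}

Let $X=\overline{\D}^{\,\Z}$ with the product topology. This space is compact,
and $X_0=\D^\Z$ is dense in it. We shall need the boundary of $X_0$ because
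entries of modulus one cut the lattice. Let us say that a map of $X$
{\it decouples} if the following holds whenever $|q_j|=1$: the $j$th entry is
preserved, the entries of the image with $k\ge j$ depend only on the $q_l$ with
$l\ge j$, and those with $k\le j$ depend only on the $q_l$ with $l\le j$.
Compositions of such maps decouple again.

Along the solutions of (\ref{AL}) we have
\[
\frac{d}{dt}(1-|q_k|^2)=2(1-|q_k|^2)\Im\big(\bar q_k(q_{k+1}+q_{k-1})\big).
\]
Hence $\cF_t$ is defined on $X$ for all $t$, preserves $X_0$, and keeps entries
of modulus one fixed. Gronwall's inequality in the norm $\sup_k2^{-|k|}|q_k|$
shows that $\cF_t$ is continuous on $X$ and decouples.

For $|a|\le1$, $|b|<1$ we use the operation known as M\"obius coaddition,
\[
a\boxplus b=\frac{a(1-|b|^2)+b(1-|a|^2)}{1-|ab|^2}.
\]
Its modulus does not exceed $(|a|+|b|)/(1+|ab|)$. So it lies in $\D$ if $|a|<1$,
and it equals $a$ if $|a|=1$. For $|x|\le1$ we have
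\begin{equation}\label{equiv}
x=a\boxplus b\quad\Longleftrightarrow\quad x+ab\bar x=a+b
\quad\Longleftrightarrow\quad a=\frac{x-b}{1-b\bar x}.
\end{equation}
Directly from the definition,
\begin{equation}\label{ident}
a\boxplus b-a=\frac{b(1-|a|^2)(1-a\bar b)}{1-|ab|^2},\qquad
1-\bar a\,(a\boxplus b)=\frac{(1-|a|^2)(1-\bar ab)}{1-|ab|^2}.
\end{equation}

{\bf Proposition 1.} {\it For every $h\in\D$ the relations
\begin{equation}\label{S}
q_k=v_k\boxplus\bar h v_{k-1},\qquad \wiq_k=v_k\boxplus hv_{k+1},\qquad
(v_k)\in X,
\end{equation}
define a homeomorphism $\cS_h:\bq\mapsto\widetilde\bq$ of $X$. Both $\cS_h$ and
its inverse preserve $X_0$, commute with the shift, and decouple. The map $\cS_h$
is the composition $\cT_-(-\bar h)\circ\cT_+(h)$ under the reduction
$r_k=\bar q_k$.}

\medskip
{\bf Proof.} For $h=0$ the map is the identity, so let $h\ne0$. By
(\ref{equiv}), the first relation in (\ref{S}) is the recursion
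\begin{equation}\label{sweep}
v_k=\frac{q_k+y_{k-1}}{1+\bar q_ky_{k-1}},\qquad y_k=-\bar hv_k .
\end{equation}
The map $y\mapsto(q+y)/(1+\bar qy)$ is an automorphism of $\D$ if $|q|<1$, and a
constant if $|q|=1$. Multiplication by $\bar h$ contracts the Poincar\'e metric at
least by the factor $|h|$. Thus $y_{k-1}\mapsto y_k$ is a uniform contraction of
the compact disc $|y|\le|h|$, and (\ref{sweep}) has exactly one solution
$(v_k)\in X$. It follows that $(v_k)\mapsto\bq$ is a continuous bijection of $X$,
hence a homeomorphism. Moreover, $|v_k|=1$ if and only if $|q_k|=1$, and then
$v_k=q_k$, so that the recursion starts afresh. The second relation in (\ref{S})
is the mirror image of the first. This proves everything but the last statement.

Take as intermediate variables $\widehat r_k=\bar v_k$ and
$\widehat q_k=q_k+hq_{k+1}(1-q_k\bar v_k)$. The first equation of $\cT_+(h)$
holds by definition. The second equations of $\cT_+(h)$ and $\cT_-(-\bar h)$ are
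the complex conjugates of (\ref{S}), written in the middle form of
(\ref{equiv}). The first equation of $\cT_-(-\bar h)$ reads
\begin{equation}\label{check}
q_k+hq_{k+1}(1-q_k\bar v_k)=\wiq_k+\bar h\wiq_{k-1}(1-\wiq_k\bar v_k).
\end{equation}
Put $a=v_k$, $x=hv_{k+1}$, $y=\bar hv_{k-1}$, $c=|h|^2$. Then
\[
\wiq_k=a\boxplus x,\qquad
\bar h\wiq_{k-1}=\frac{y(1-c|a|^2)+a(c-|y|^2)}{1-|ay|^2},
\]
and by (\ref{ident}) the right-hand side of (\ref{check}) equals
\[
a+(1-|a|^2)\,\frac{(x+y-\bar axy)(1-c|a|^2)+a(c-|x|^2-|y|^2+|axy|^2)}
{(1-|ax|^2)(1-|ay|^2)} .
\]
The left-hand side is obtained by exchanging $x$ and $y$. Since the expression
is symmetric, the Proposition is proved.

\medskip
{\bf Remark.} The map $\cS_h$ is computed by one sweep (\ref{sweep}) from left to
right, and $\cS_h^{-1}$ by one sweep from right to left. On an $N$-periodic
lattice the starting value is the attracting fixed point of a M\"obius
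transformation. A sweep therefore costs $O(N)$ arithmetic operations and one
square root.

\section{Connection with orthogonal polynomials}

Let $\mu$ be a finite positive measure on $\T$ with infinite support, and let
$\langle f,g\rangle=\int f\bar g\,d\mu$. Denote by $\Phi_k$ the monic orthogonal
polynomials, and put
\[
\Phi_k^*(z)=z^k\,\overline{\Phi_k(1/\bar z)},\qquad q_k(\mu)=\Phi_k(0),\qquad
k\ge0 .
\]
We use the following standard facts \cite[Ch.~1, 2]{Si}. One has $q_0(\mu)=1$ and
$q_k(\mu)\in\D$ for $k\ge1$, and every such sequence comes from some $\mu$
(Verblunsky's theorem). The polynomials $\Phi_k^*$ have no zeros in $\D$, and
\begin{equation}\label{Szego}
\Phi_k=z\Phi_{k-1}+q_k\Phi_{k-1}^*,\qquad
\Phi_k^*=\Phi_{k-1}^*+\bar q_kz\Phi_{k-1},
\end{equation}
\begin{equation}\label{norms}
\|\Phi_k\|^2=(1-|q_k|^2)\|\Phi_{k-1}\|^2,\qquad
\langle p,\Phi_k^*\rangle=p(0)\|\Phi_k\|^2\quad(\deg p\le k).
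\end{equation}
The reproducing kernel of the polynomials of degree $\le k$ is
\begin{equation}\label{CD}
K_k(z,\beta)=\frac{\overline{\Phi_{k+1}^*(\beta)}\,\Phi_{k+1}^*(z)
-\overline{\Phi_{k+1}(\beta)}\,\Phi_{k+1}(z)}{\|\Phi_{k+1}\|^2\,(1-\bar\beta z)} .
\end{equation}
We say that $\bq\in X$ is {\it represented} by $\mu$ if $q_k=q_k(\mu)$ for all
$k\ge0$.

The {\it Klein metric} of $\D$ is given by
\begin{equation}\label{Klein}
ds^2=\frac{|dq|^2+d\rho^2}{\rho^2},\qquad \rho=\sqrt{1-|q|^2}.
\end{equation}
Its geodesics are the chords. If $x,x'$ are the barycentres of the ends of a
chord with the weights $c_1,c_2$ and $c_1',c_2'$, then
\begin{equation}\label{chord}
d(x,x')=\frac12\left|\log\frac{c_1c_2'}{c_2c_1'}\right| .
\end{equation}
Clearly, $d(x,x')\ge|x-x'|$. For a real function $w$ on $\T$ we write
$\osc w=\max w-\min w$.

\medskip
{\bf Proposition 2.} {\it If $\bq$ is represented by $\mu$, then $\cS_h\bq$,
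$\cS_h^{-1}\bq$ and $\cF_t\bq$ are represented by $|1+hz|^2\mu$,
$|1+hz|^{-2}\mu$ and $|e^{itz}|^2\mu$, respectively.}

\medskip
{\bf Proposition 3.} {\it For every real continuous function $w$ on $\T$ and
every $k\ge1$,}
\[
d\big(q_k(\mu),\,q_k(e^w\mu)\big)\le\tfrac12\osc w .
\]

Proposition 2 is essentially known. For the flow see \cite{N,Go,Si2}, and for
polynomial modifications of the measure as discrete time flows see
\cite{MN,CMMV}. We include a proof in order to identify these modifications with
the maps (\ref{S}). Proposition 3 is the key to the error formula. It is in the
spirit of Birkhoff's theorem on Hilbert's projective metric \cite{Bi}, and for the
Lebesgue measure it reduces to Wielandt's inequality.

Both proofs use the variation of $\Phi_k$ along the family $\mu_s=e^{sw}\mu$.
Differentiating the orthogonality relations, we get
$\langle\dot\Phi_k,p\rangle=-\langle w\Phi_k,p\rangle$ for $\deg p<k$. Since
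$\deg\dot\Phi_k<k$, the choice $p=\Phi_{k-1}^*$ and (\ref{norms}) give the first
of the formulas
\begin{equation}\label{var}
\dot q_k=-\frac{\langle w\Phi_k,\Phi_{k-1}^*\rangle}{\|\Phi_{k-1}\|^2},\qquad
\frac{d}{ds}\|\Phi_k\|^2=\langle w\Phi_k,\Phi_k\rangle .
\end{equation}
The second one holds because $\dot\Phi_k\perp\Phi_k$.

\medskip
{\bf Proof of Proposition 2.} Let $h\neq0$ and $\beta=-\bar h$, so that
$|1+hz|=|z-\beta|$ on $\T$. By (\ref{Szego}), the numbers
$\Phi_k(\beta)/\Phi_k^*(\beta)$ satisfy (\ref{sweep}) and start from the value
$1$. Hence they coincide with $v_k$ for $k\ge0$. The monic polynomial
\[
\Phi_{k+1}(z)-\Phi_{k+1}(\beta)\,\frac{K_k(z,\beta)}{K_k(\beta,\beta)}
\]
vanishes at $\beta$ and is orthogonal to $(z-\beta)p$ for $\deg p<k$. It is
therefore $z-\beta$ times the $k$th monic orthogonal polynomial of
$|z-\beta|^2\mu$. Put $z=0$, $a=v_{k+1}$, $b=\bar hv_k$. Using (\ref{CD}), and
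then $q_{k+1}=a\boxplus b$ and (\ref{ident}), we find
\begin{align*}
\bar h\,q_k\big(|z-\beta|^2\mu\big)
&=q_{k+1}-a(1-|h|^2)\,\frac{1-\bar aq_{k+1}}{1-|a|^2}\\
&=\frac{a(|h|^2-|b|^2)+b(1-|ha|^2)}{1-|ab|^2}
=\bar h\,(v_k\boxplus hv_{k+1}).
\end{align*}
This is the statement for $\cS_h$. Next, let $\bq'$ be represented by
$|1+hz|^{-2}\mu$. Then $\cS_h\bq'$ agrees with $\bq$ for $k\ge0$. Since
$\cS_h^{-1}$ decouples, $\bq'$ agrees with $\cS_h^{-1}\bq$ for $k\ge0$.

For the flow take $w=iz-i\bar z$, so that $e^{tw}=|e^{itz}|^2$. From
(\ref{Szego}) and (\ref{norms}),
\[
\langle z\Phi_k,\Phi_{k-1}^*\rangle=-q_{k+1}\|\Phi_k\|^2,\qquad
\langle\Phi_k,z\Phi_{k-1}^*\rangle=q_{k-1}\|\Phi_k\|^2 .
\]
Thus (\ref{var}) turns into (\ref{AL}) for $k\ge1$, with $q_0=1$. Uniqueness of
bounded solutions ends the proof.

\medskip
{\bf Proof of Proposition 3.} The functions $e_1=\Phi_k/\|\Phi_k\|$ and
$e_2=\Phi_{k-1}^*/\|\Phi_{k-1}\|$ are orthonormal in $L^2(\mu_s)$. Put
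$W_{ij}=\langle we_i,e_j\rangle$ and $\rho_k=\sqrt{1-|q_k|^2}$. By (\ref{norms}),
$\rho_k=\|\Phi_k\|/\|\Phi_{k-1}\|$. Since $|\Phi_{k-1}^*|=|\Phi_{k-1}|$ on $\T$,
the formulas (\ref{var}) become
\[
\dot q_k=-\rho_kW_{12},\qquad \dot\rho_k=\tfrac12\rho_k(W_{11}-W_{22}).
\]
The speed of the curve $s\mapsto q_k(\mu_s)$ in the metric (\ref{Klein}) is
therefore
\[
\sqrt{|W_{12}|^2+\tfrac14(W_{11}-W_{22})^2}=\tfrac12(\lambda_+-\lambda_-),
\]
where $\lambda_\pm$ are the eigenvalues of the Hermitian matrix $W$. This matrix
is a compression of the multiplication by $w$, so $\lambda_\pm\in[\min w,\max w]$.
Integration over $0\le s\le1$ finishes the proof.

\section{Exact error of the local discretizations}

Denote the left-hand side of (\ref{main1}) by $\err(R,t)$. Denote by
$\err_0(R,t)$ the same supremum with the Euclidean distance in place of $d$.

\medskip
{\bf Proposition 4.} {\it The map $\cS_R$ in} (\ref{R}) {\it depends only on the
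function $R$. For all $R$ and all real $t$,
\begin{equation}\label{exact}
\err(R,t)=\osc\log|R(z)e^{-itz}| ,
\end{equation}
\begin{equation}\label{eucl}
\sqrt2\,\tanh\frac{\err(R,t)}4\le\err_0(R,t)\le\err(R,t).
\end{equation}
Both statements remain true if the suprema are taken only over finitely supported
data, or only over $N$-periodic data with any fixed $N\ge3$.}

\medskip
{\bf Proof.} Put $w=\log|R(z)e^{-itz}|^2$. Given $\bq\in X_0$, let $\bq^{(J)}$ be
obtained by replacing $q_{-J}$ with $1$. After a shift by $J$ sites this sequence
is represented by a measure $\mu$. By Proposition 2, the sequences
$\cS_R\bq^{(J)}$ and $\cF_t\bq^{(J)}$ are then represented by $|R|^2\mu$ and
$|e^{itz}|^2\mu$, whatever the order of the factors in (\ref{R}). The ratio of these
measures is $e^w$, so Proposition 3 gives
\[
d\big((\cS_R\bq^{(J)})_k,(\cF_t\bq^{(J)})_k\big)\le\tfrac12\osc w,\qquad k>-J .
\]
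As $J\to\infty$, we have $\bq^{(J)}\to\bq$ in $X$. All our maps are continuous
and preserve $X_0$. Hence $\cS_R$ depends only on $R$, and
$\err(R,t)\le\frac12\osc w$.

For the opposite inequality take distinct $z_1,z_2\in\T$ and $c_1,c_2>0$. Let
$\mu_0$ be the measure with the masses $c_j$ at $z_j$, and let
$\mu_\epsilon=\mu_0+\epsilon\,d\theta$. For any measure, $-q_1(\mu)$ is its
barycentre. Further, $\Phi_2$ minimizes the norm among monic quadratic
polynomials. So for $\mu_\epsilon$ it tends to $(z-z_1)(z-z_2)$ as
$\epsilon\to0$. By compactness, some sequences represented by $\mu_\epsilon$
converge, along a subsequence, to a point $\bq^\circ\in X$ with
\begin{equation}\label{three}
q_0^\circ=1,\qquad q_1^\circ=-\frac{c_1z_1+c_2z_2}{c_1+c_2},\qquad
q_2^\circ=z_1z_2 .
\end{equation}
By continuity and Proposition 2, the points $-(\cS_R\bq^\circ)_1$ and
$-(\cF_t\bq^\circ)_1$ are the barycentres of $|R|^2\mu_0$ and
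$|e^{itz}|^2\mu_0$. By (\ref{chord}) the distance between them is
$\frac12|w(z_1)-w(z_2)|$.

Since $|q_0^\circ|=|q_2^\circ|=1$ and the maps decouple, these two points depend
only on the three entries (\ref{three}). We may therefore take $\bq^\circ$
finitely supported, or $N$-periodic. The sequences $(1-\epsilon)\bq^\circ$ are of
the same type, lie in $X_0$, and tend to $\bq^\circ$. Choosing for $z_1,z_2$ a
maximum and a minimum point of $w$, we obtain (\ref{exact}).

The right inequality in (\ref{eucl}) is clear. For the left one choose $c_j$ so
that $c_j|e^{itz_j}|^2=e^{-w(z_j)/2}$. The two barycentres are then symmetric with
respect to the midpoint of the chord, and we get
\[
|z_1-z_2|\,\tanh\tfrac14|w(z_1)-w(z_2)|\le\err_0(R,t)
\]
for all $z_1,z_2\in\T$. Some point of $\T$ is at a distance $\ge\sqrt2$ from both
a maximum and a minimum point of $w$. Its value of $w$ differs from one of the
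extreme values by at least $\frac12\osc w=\err(R,t)$. The Proposition is proved.

\medskip
It follows that the worst-case error of any scheme of our class, applied with a
constant step $\tau$, is exactly linear in time:
\[
\err(R^n,n\tau)=n\,\err(R,\tau),\qquad n=1,2,\ldots
\]
The two schemes of Proposition 0 with $h=i\tau$, $0<\tau<1$, correspond to
$R=1+i\tau z$ and $R=(1-i\tau z)^{-1}$. For the first one put $c=\Re(iz)$. Then
$w=\log(1+\tau^2+2\tau c)-2\tau c$ is maximal at $c=-\tau/2$ and minimal at
$c=-1$. For the second one $w(c)$ is replaced by $-w(-c)$. In both cases
\[
\err(R,\tau)=\frac{\tau^2}2-\tau-\log(1-\tau)=\tau^2+O(\tau^3).
\]
For the symmetric product $R=(1+i\tau z/2)/(1-i\tau z/2)$ the series of
$\log R-i\tau z$ in powers of $iz$ is odd and has non-negative coefficients,
whence
\[
\err(R,\tau)=4\operatorname{artanh}\frac\tau2-2\tau=\frac{\tau^3}6+O(\tau^5).
\]
To reach a large time $t$ with a small error $\delta$, these schemes thus need a
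number of steps of order $t^2/\delta$ and $t^{3/2}\delta^{-1/2}$, respectively.

\section{Shortest local factorizations of the flow}

Let $M(t,\delta)$ be the least number $m$ of steps in a product (\ref{R}) with
$\err(R,t)\le\delta$. By (\ref{exact}), its determination is a problem on rational
functions. Throughout this Section $L=\log(1/\delta)$.

\medskip
{\bf Proposition 5.} {\it There is an absolute constant $C$ such that for
$t\ge3$ and $1\le L\le t$}
\[
M(t,\delta)\le\frac{2t}\pi+\frac1{\pi^2}\,(L+2\log\log t+C)\log\frac{Ct}L .
\]

{\bf Proposition 6.} {\it For $t\ge2$ and all $\delta>0$,
\begin{equation}\label{low}
M(t,\delta)\ge\frac{2(t-1)}\pi-\delta\log 2t .
\end{equation}
If $0<\eta\le\frac12$, $(1-\eta)L\ge3$ and $\eta(t-1)\ge L$, then the term
\[
\frac1{\pi^2}\,\big((1-\eta)L-3\big)\log\frac{\eta(t-1)}L
\]
may be added to the right-hand side of} (\ref{low}).

\medskip
We shall use a classical estimate. Let $G$ be holomorphic near
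$\overline\D$, with $G(0)=0$. If one of the functions $\Re G$, $\Im G$ is bounded
in modulus by $\epsilon$ on $\T$, then the other one is bounded in modulus by
\begin{equation}\label{conj}
\frac{2\epsilon}\pi\,\log\frac{1+s}{1-s}\qquad{\rm for}\quad |z|\le s<1 .
\end{equation}
Indeed, the factor of $\epsilon$ is the $L^1$ norm of the conjugate Poisson kernel.

We also need Zolotarev's bound, in the form given in \cite[Sect.~3, 4]{BT}. For
real $\alpha_1<\beta_1<\alpha_2<\beta_2$ and $n\ge1$ there is a rational function
$f$ of degree $\le n$ such that
\begin{equation}\label{Zol}
\frac{\sup_{[\alpha_1,\beta_1]}|f|}{\inf_{[\alpha_2,\beta_2]}|f|}
\le4\exp\Big(-\frac{\pi^2n}{\log16\gamma}\Big),\qquad
\gamma=\frac{(\alpha_2-\alpha_1)(\beta_2-\beta_1)}
{(\alpha_2-\beta_1)(\beta_2-\alpha_1)} .
\end{equation}
The following Lemma rests on the known fact that Markov functions are
approximated at the square of this rate \cite{Gon}. We give the short argument.

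\medskip
{\bf Lemma.} {\it Let $1\le\Delta\le T$ and $n\ge1$. There is an odd real
rational function $P$, vanishing at infinity and of degree at most
$(T+\Delta)/\pi+1+2n$, such that for $-T\le x\le T$}
\[
\Big|P(x)-\tan\frac x2\Big|\le\epsilon:=
17\,(2+\log3T)\exp\Big(-\frac{2\pi^2n}{\log(32T/\Delta)}\Big).
\]

{\bf Proof.} We have $\tan(x/2)=\sum 4x/(y^2-x^2)$, where $y=\pi,3\pi,5\pi,\ldots$
The terms with $y<T'=T+\Delta$ are kept unchanged. They contribute at most
$T'/\pi+1$ to the degree. The terms with $y>Y$ are dropped, $Y>T'$ being so large
that their sum is at most $\epsilon/17$ in modulus on $[-T,T]$. There remains
$4x\sigma(x^2)$, where
\[
\sigma(s)=\sum_{T'\le y\le Y}\frac1{y^2-s}=\langle(A-s)^{-1}e,e\rangle,\qquad
A={\rm diag}(y^2),\quad e=(1,\ldots,1).
\]
For $0\le s\le T^2$, comparison with an integral gives
\begin{equation}\label{sigma}
0\le4T\sigma(s)\le\frac2\Delta+\frac1\pi\log\frac{T'+T}{\Delta}\le2+\log3T .
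\end{equation}
Let $f=p/p_1$, in lowest terms, satisfy (\ref{Zol}) for the intervals $[0,T^2]$
and $[T'^2,Y^2]$. Here $\gamma\le T'^2/(T'^2-T^2)\le2T/\Delta$, so the ratio in
(\ref{Zol}) is at most $Z=4\exp(-\pi^2n/\log(32T/\Delta))$. Let $\Pi$ be the
orthogonal projector onto
\[
V=\{g(A)p(A)^{-1}e:\ \deg g<n\},
\]
and put $\sigma_V(s)=\langle(\Pi A|_V-s)^{-1}\Pi e,\Pi e\rangle$. This is a real
rational function of degree $\le n$ which vanishes at infinity. For
$0\le s\le T^2$ the matrix $A-s$ is positive definite. With $u=(A-s)^{-1}e$,
completing the square shows that
\[
\sigma(s)-\sigma_V(s)=\min_{v\in V}\,\langle(A-s)(u-v),u-v\rangle .
\]
The polynomial $p-f(s)p_1$ vanishes at $s$, and therefore
$v=u-f(s)f(A)^{-1}u$ belongs to $V$. This choice yields
$0\le\sigma-\sigma_V\le Z^2\sigma$. By (\ref{sigma}), replacing $\sigma$ with
$\sigma_V$ produces an error of at most $16\epsilon/17$. The Lemma is proved.

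\medskip
{\bf Proof of Proposition 5.} Put $t_1=t+1$, and apply the Lemma with $T=2t_1$
and $\Delta=L$. Let $m$ be the degree of $P$. The function $U=(1+iP)/(1-iP)$ has
$m$ zeros and $m$ poles, all finite and non-real. On $[-T,T]$ we have
\[
U(x)=e^{ix+2ig(x)},\qquad g(x)=\arctan P(x)-\arctan\tan\frac x2 .
\]
The function $g$ extends by zero to the poles of the tangent, is continuous and
odd, and $|g|\le\epsilon$.

Substitute $x=t_1(z+z^{-1})$. For non-real $x_j$, the factor $x-x_j$ is a
constant multiple of $(1+az)(1+az^{-1})$ with some $a\in\D$. Hence
\[
U\big(t_1(z+z^{-1})\big)={\rm const}\cdot R_1(z)R_1(z^{-1}),
\]
where $R_1$ has the form (\ref{R}). Let $G=\log R_1-it_1z$, with $G(0)=0$. On $\T$
the functions $G(z)+G(z^{-1})$ and $2ig(x)$ differ by a constant. Both have mean
zero, so they coincide. It follows that the Taylor coefficients of $G$ are
imaginary, and that $\Im G=g$ on $\T$.

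Now put $R(z)=R_1(sz)$ with $s=t/t_1$. Then $\log|R(z)e^{-itz}|=\Re G(sz)$, and
by (\ref{exact}) and (\ref{conj})
\[
\err(R,t)\le\frac{4\epsilon}\pi\,\log(2t+1).
\]
This is at most $\delta$ as soon as
\[
2\pi^2n\ge(L+2\log\log t+C_1)\log(32T/L),
\]
with an absolute constant $C_1$. We take the least such $n$. The bound
$m\le(2t+2+L)/\pi+1+2n$ then gives the Proposition.

\medskip
{\bf Proof of Proposition 6.} Let $R$ consist of $m$ steps, and let
$\err(R,t)\le\delta$. The function $\log|R(z)e^{-itz}|$ has mean zero on $\T$. By
(\ref{exact}), it is bounded in modulus by $\delta$ on $\overline\D$. Put
\[
t_1=t-1,\qquad R_1(z)=R(-izt_1/t),\qquad G=\log R_1-t_1z .
\]
Taking (\ref{conj}) into account, we have on $\overline\D$
\begin{equation}\label{G}
|\Re G|\le\delta,\qquad|\Im G|\le\frac{2\delta}\pi\log2t .
\end{equation}
Write $R_1=\prod_{j=1}^m(1-\bar\beta_jz)/(1-\bar\alpha_jz)$, and introduce
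\[
B_1=\prod_{j=1}^m\frac{z-\alpha_j}{1-\bar\alpha_jz},\qquad
B_2=\prod_{j=1}^m\frac{z-\beta_j}{1-\bar\beta_jz},\qquad E=e^{t_1(z-z^{-1})} .
\]
On $\T$ we have
\begin{equation}\label{BB}
B_1/B_2=R_1/\overline{R_1}=E\,e^{2i\Im G}.
\end{equation}

Let $\omega_+(\alpha)$ and $\omega_-(\alpha)$ be the harmonic measures of the
right and the left semicircle at the point $\alpha\in\D$. Along the right
semicircle the argument of the Blaschke factor with the zero $\alpha$ grows by
$2\pi\omega_+(\alpha)$, and that of $E$ grows by $4t_1$. Therefore (\ref{G}) and
(\ref{BB}) imply
\[
\sum_j\omega_+(\alpha_j)-\sum_j\omega_+(\beta_j)\ge\frac{2t_1}\pi-\delta\log2t .
\]
Since $\omega_++\omega_-=1$, this means that
\begin{equation}\label{count}
m\ge\frac{2t_1}\pi-\delta\log2t+\sum_j\omega_-(\alpha_j)+\sum_j\omega_+(\beta_j).
\end{equation}
In particular, (\ref{low}) is proved.

It remains to estimate the two sums. From now on $L\ge3$, so that
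$e^{2\delta}\le1+3\delta\le2$. Pass to the strip $|\varphi|<\pi/2$ by
\[
z=-i\tanh\frac{\xi+i\varphi}2 .
\]
The right half of the disc corresponds to $\varphi>0$, and
\[
\omega_-=\frac12-\frac\varphi\pi,\qquad
\log|E|=-\frac{2t_1\sin2\varphi}{\cosh2\xi-\cos2\varphi}.
\]
The function $B_1e^{-2G}-EB_2$ is holomorphic for $0<\varphi<\pi/2$, and its
modulus is at most $3$ there. For $\varphi=\pi/2$ its modulus equals
$|e^{-2\Re G}-1|\le3\delta$, by (\ref{BB}). The three lines theorem gives
\[
|B_1|\le2\big(|E|+3\delta^{2\varphi/\pi}\big),\qquad0<\varphi<\pi/2 .
\]
On the line $\varphi=\pi/2-\eta$ we have $\log|E|\le-\eta t_1e^{-2|\xi|}$. Hence
$|E|\le\delta$ on a segment of this line of length $\log(\eta t_1/L)$, and on that
segment $|B_1|\le8\delta^{1-\eta}$. Since $|B_1|\le1$ everywhere,
\begin{equation}\label{int1}
-\int_{-\infty}^\infty\log|B_1|\,d\xi\ \ge\
\big((1-\eta)L-3\big)\log\frac{\eta t_1}L ,
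\end{equation}
the integral being taken along the line.

On the other hand, for one Blaschke factor with the zero
$\alpha$ at the height $\varphi_0$, minus the logarithm of its modulus is the Green
function of the strip. Its integral over $\xi$ is $2\pi$ times the Green function
of $-d^2/d\varphi^2$ on $[-\pi/2,\pi/2]$, that is,
\[
2\Big(\frac\pi2+\min(\varphi,\varphi_0)\Big)
\Big(\frac\pi2-\max(\varphi,\varphi_0)\Big)
\le2\pi\Big(\frac\pi2-\varphi_0\Big)=2\pi^2\omega_-(\alpha).
\]
So $2\pi^2\sum_j\omega_-(\alpha_j)$ is not less than the right-hand side of
(\ref{int1}). The replacement of $R_1(z)$ by $1/R_1(-z)$ preserves (\ref{G}) and
gives the same bound for $2\pi^2\sum_j\omega_+(\beta_j)$. We insert both bounds in
(\ref{count}), and the proof is finished.

\medskip
Comparing Propositions 5 and 6, the latter with $\eta=1/\log(t/L)$, we arrive at
our second main result.

\medskip
{\bf Proposition 7.} {\it Let $t\to\infty$ and $\delta\to0$ in such a way that
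$L/t\to0$ and $L/\log\log t\to\infty$. Then
\begin{equation}\label{main2}
M(t,\delta)=\frac{2t}\pi+\frac{1+o(1)}{\pi^2}\,L\log\frac tL .
\end{equation}
Moreover, for every $\kappa>0$, $\kappa\ne2/\pi$, there is $c>0$ such that for
large $t$ the following holds. If $\kappa>2/\pi$, then some product of at most
$\kappa t$ steps has $\err(R,t)\le e^{-ct}$. If $\kappa<2/\pi$, then every such
product has $\err(R,t)\ge ct/\log t$.}

\medskip
The last two statements follow from Proposition 5 with $L=ct$ and from
(\ref{low}), respectively.

\medskip
{\bf Remark 1.} By Proposition 4, formula (\ref{main2}) also holds if the error is
measured in the ordinary supremum norm. It holds as well on each periodic lattice
with $N\ge3$, the term $o(1)$ being uniform in $N$.

\medskip
{\bf Remark 2.} One may count single sweeps $\cS_h^{\pm1}$ instead of steps. If
$R$ consists of $n$ sweeps, then $R(z)/R(-z)$ has degree $\le n$. By
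(\ref{exact}), its error at the time $2t$ is at most $2\err(R,t)$. So the least
number of sweeps lies between $M(2t,2\delta)$ and $2M(t,\delta)$. In the regime of
Proposition 7 it exceeds $4t/\pi$ by a quantity of the exact order $L\log(t/L)$.

\medskip
{\bf Remark 3.} The lower bound is not caused by data close to the boundary of the
disc. Linearized at $\bq=0$, the maps $\cS_R$ and $\cF_t$ multiply the mode
$q_k=z^k$, $z\in\T$, by $R/\overline R$ and by $e^{it(z+z^{-1})}$. If these
multipliers differ by at most $\delta\le1$, then $|\Im(\log R-itz)|\le\delta$ on
$\T$. By (\ref{conj}), the function $R((1-1/t)z)$ then has an error of at most
$2\delta\log2t$ at the time $t-1$. Hence (\ref{main2}) is a lower bound already for
the linear lattice in the $\ell^2$ operator norm. The nonlinearity costs nothing
in the first two terms.

\section{Conclusion}

For the defocusing lattice, the accuracy of all products of the local maps of
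\cite{S} is described by the single formula (\ref{main1}). It has allowed us to
pass from the factorization of a given scheme to an asymptotically shortest
approximate factorization of the flow. The resulting schemes are explicit up to
finding the zeros and poles of one rational function, which does not depend on the
data. By Propositions 0 and 1 they retain the Poisson structure and all the
integrals. Their mean step is about $\pi/2$, and any error $t^{-A}$ with fixed
$A>0$ is achieved with only $O(\log^2t)$ steps beyond $2t/\pi$.

Our lower bound concerns the number of local factors and not arithmetic
complexity in general. For decaying data and large $t$, the algorithm of
\cite{BG}, which is of a different nature, uses fewer operations per site. We have
not studied rounding errors and have made no numerical tests. The focusing
equation remains open: the proof of Proposition 3 uses the positivity of the
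measure, which is specific to the defocusing case.

\end{document}
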